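\documentclass[a4paper]{amsart}

\title{The dynamical hierarchy for flows of Roelcke precompact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathcal{C}}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\WAP}{WAP}
\DeclareMathOperator{\Asp}{Asp}
\DeclareMathOperator{\SUC}{SUC}
\DeclareMathOperator{\RUC}{RUC}
\DeclareMathOperator{\UC}{UC}
\DeclareMathOperator{\Tame}{Tame}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\NIP}{NIP}
\DeclareMathOperator{\SOP}{SOP}

\theoremstyle{plain}
\newtheorem{fact}{Fact}[section]
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{lem}[fact]{Lemma}
\newtheorem{prop}[fact]{Proposition}
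\newtheorem{cor}[fact]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[fact]{Remark}
\newtheorem{defin}[fact]{Definition}
\newtheorem{question}[fact]{Question}
\newtheorem{example}[fact]{Example}

\usepackage[hidelinks]{hyperref}

\begin{document}
\begin{abstract}
Ibarluc\'ia proved that $\WAP(G)=\Asp(G)=\SUC(G)$ for Roelcke precompact Polish groups. We show that $\WAP(X)=\Asp(X)$ and $\Null(X)=\Tame(X)$ for every Roelcke precompact group $G$ and every $G$-space $X$, and we determine when the collapse reaches $\Tame(X)$. The main step is a description of all tame functions on $G$: in the Polish case, they are the functions externally defined by $\NIP$ formulas. It follows that all tame flows of the unitary group, of the homeomorphism group of the Cantor space and of many oligomorphic groups are weakly almost periodic, and that the isometry group of the Urysohn sphere is $\Tame$-trivial.
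\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Glasner and Megrelishvili \cite{GM06,GM08,GM12} classify the functions on a $G$-space $X$ according to the Banach spaces on which they can be represented. Reflexive, Asplund and Rosenthal spaces give, in this order, the algebras
$$\WAP(X)\subset\Asp(X)\subset\Tame(X).$$
Two companions of this hierarchy are the algebra $\SUC(X)\supset\Asp(X)$ of \emph{strongly uniformly continuous} functions and the algebra $\Null(X)\subset\Tame(X)$ of \emph{null} functions.

By the work of Ben Yaacov and Tsankov \cite{BT16}, a Roelcke precompact Polish group $G$ is the automorphism group of an $\aleph_0$-categorical metric structure, the algebra $\UC(G)$ of Roelcke uniformly continuous functions is given by formulas, and $\WAP(G)$ is given by the stable ones. Ibarluc\'ia \cite[Theorem 2.9]{Iba16} used this to prove that
$$\WAP(G)=\Asp(G)=\SUC(G)$$
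for all such groups. He also identified $\Tame_u(G)=\Tame(G)\cap\UC(G)$ with the $\NIP$ formulas, showed that it equals $\Null(G)\cap\UC(G)$, and computed it in several cases. In particular, it is trivial for the isometry group of the Urysohn sphere $\mathbb{U}_1$. Tame functions need not lie in $\UC(G)$, however, so the top of the hierarchy remained out of reach of the dictionary. He asked whether tame functions can be regularized, and whether $\Iso(\mathbb{U}_1)$ carries non-constant ones \cite[Question 4.14]{Iba16}. Later work includes the study of the Hilbert level below $\WAP(G)$ in \cite{BIT18}, and Codenotti's fixed point theorems for null and tame flows of automorphism groups of free amalgamation structures \cite{Cod25}. A current account of the subject is Megrelishvili's book \cite{Meg26}.

We treat the whole of $\Tame(X)$, for an arbitrary Roelcke precompact group $G$ and an arbitrary $G$-space $X$. First we prove (Theorem \ref{collapse}) that
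$$\WAP(X)=\Asp(X)\subset\Null(X)=\Tame(X).$$
The first two algebras equal $\SUC(X)$ when $G$ has character less than $2^{\aleph_0}$, and this bound is optimal. Our main result (Theorem \ref{external}) is that every tame function on $G$ is a pointwise limit of right translates of a single function of $\Tame_u(G)$. For Polish groups this says that the tame functions are exactly those \emph{externally} defined by $\NIP$ formulas. We deduce (Theorem \ref{criterion}) that
$$\WAP(X)=\Tame(X)\text{ for every }X\quad\Longleftrightarrow\quad\WAP(G)=\Tame_u(G).$$
Thus Ibarluc\'ia's equalities extend to all five algebras, on all $G$-spaces, precisely when there is no unstable $\NIP$ formula. This covers the unitary group $\mathcal{U}(\ell^2)$ and $\Homeo(2^\omega)$. We show that it also covers every classical $\aleph_0$-categorical structure that fails Shelah's property $\SOP_n$ for some $n$, hence every simple one (Theorem \ref{nsop}). Finally, a Roelcke precompact group is Rosenthal representable if and only if $\Tame_u(G)$ determines its topology (Theorem \ref{representable}).

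Part of the argument works for all topological groups: $\Tame_u(G)$ is always pointwise dense in $\Tame(G)$ (Theorem \ref{regularization}). This answers both parts of Ibarluc\'ia's question, and shows that $\Iso(\mathbb{U}_1)$ has no non-trivial representation on a Rosenthal space. Whether every Polish group is Rosenthal representable was asked in \cite[Question 7.10]{GM13}; see also \cite[Question 14.24]{Meg26}. That book shows that tame functions do not determine the topology of $c_0$. Its preface mentions solutions to several of its questions reported by D.~R.~MacIver. We have not examined these, and we claim no priority for the mere existence of a Polish group that is not Rosenthal representable.

The proofs are topological, but several ideas come from model theory. Section \ref{sec collapse} builds on the argument of \cite[\S 2]{Iba16}. Section \ref{sec external} transfers to flows Keisler's construction of smooth extensions of measures \cite{Kei87}, \cite[Ch.~7]{Sim15}. Theorem \ref{nsop} is a real-valued variation on Shelah's theorem that an unstable $\NIP$ formula produces the strict order property \cite[Theorem II.4.7]{She90}.

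\noindent\hrulefill

\section{Setting and preliminary facts}

\subsection{Flows and function algebras}
Groups are Hausdorff, and a \emph{flow} is a compact Hausdorff $G$-space. Let $X$ be a flow and let $f\in\CC(X)$ be a real-valued continuous function. We write $fg$ for the function $x\mapsto f(gx)$. This defines a right action of $G$ on $\CC(X)$ by linear isometries, with norm-continuous orbit maps. For $x,y\in X$ we put
$$f_x(g)=f(gx),\qquad d_f(x,y)=\sup_{g\in G}|f(gx)-f(gy)|.$$
The functions of the form $f_x$ make up $\RUC(G)$. Such a function $h$ is in $\UC(G)$ if moreover $\sup_g|h(gu)-h(g)|\to0$ as $u\to1$. Since $f_{tx}(g)=f_x(gt)$, the pointwise closure of the set of right translates of $f_x$ is $\{f_y:y\in\overline{Gx}\}$.

For $r<s$, a family $(\phi_i)_{i\in I}$ in $\CC(X)$ is \emph{$(r,s)$-independent} if for all disjoint finite $I_0,I_1\subset I$ there is $x\in X$ with $\phi_i(x)<r$ for $i\in I_0$ and $\phi_i(x)>s$ for $i\in I_1$. We take the following standard characterizations as definitions.

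\begin{defin}
A continuous function $f$ on a flow $X$ is
\begin{enumerate}
\item \emph{weakly almost periodic} if $fG$ is relatively weakly compact in $\CC(X)$;
\item \emph{Asplund} if every non-empty subset of $X$ has non-empty relatively open subsets of arbitrarily small $d_f$-diameter;
\item \emph{strongly uniformly continuous} if $f_x\in\UC(G)$ for every $x$, that is, $d_f(ux,x)\to0$ as $u\to1$;
\item \emph{tame} if every sequence in $fG$ has a pointwise convergent subsequence;
\item \emph{null} if for all $r<s$ the sizes of the $(r,s)$-independent families in $fG$ have a finite bound.
\end{enumerate}
A \emph{compactification} of an arbitrary $G$-space $X$ is a continuous $G$-map $\nu$ with dense image from $X$ to a flow. A function on $X$ has one of these properties if it is of the form $f\circ\nu$ with $f$ having that property.
\end{defin}

Hence an equality between two of these classes holds on all $G$-spaces as soon as it holds on all flows. For the next facts see \cite{GM06,GM08,GM12,KL07}, or the summary in \cite[\S 2--3]{Iba16}.

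\begin{fact}\label{basic}
The five classes are closed invariant subalgebras of $\CC(X)$, and they are preserved by restriction to subflows. If $\nu$ is a compactification, then $f\circ\nu$ is in one of the classes if and only if $f$ is. Moreover, $\WAP(X)\subset\Asp(X)\subset\SUC(X)\cap\Tame(X)$ and $\Null(X)\subset\Tame(X)$.
\end{fact}

In particular $f_x$ is in one of the classes if and only if $f|_{\overline{Gx}}$ is, and $\WAP(G)\subset\Tame_u(G)$. A flow is \emph{tame} if all its continuous functions are. Every tame function on a flow comes from a tame factor, and products and subflows of tame flows are tame. Note also that, by compactness, the orbit of a tame function contains no infinite $(r,s)$-independent family.

\begin{fact}[Grothendieck]\label{grothendieck}
A bounded set $A\subset\CC(X)$ is relatively weakly compact if and only if $\lim_i\lim_j\phi_i(x_j)=\lim_j\lim_i\phi_i(x_j)$ for all sequences $\phi_i\in A$, $x_j\in X$ such that both sides exist.
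\end{fact}

A \emph{representation} of $G$ on a Banach space $V$ is a continuous homomorphism into the group $\Iso(V)$ of linear isometries, with the strong operator topology. The dual ball $B_{V^*}$ is then a flow for the weak$^*$ topology, and $V$ embeds isometrically in $\CC(B_{V^*})$, with $vg=g^{-1}v$. The space $V$ is \emph{Rosenthal} if it contains no isomorphic copy of $\ell_1$.

\begin{fact}[\cite{GM06,GM12}]\label{banach}
If $V$ is Asplund then $V\subset\Asp(B_{V^*})$, and if $V$ is Rosenthal then $V\subset\Tame(B_{V^*})$. Every $h\in\Tame(G)$ has the form $h(g)=\xi(g^{-1}v)$ for a representation on a Rosenthal space $V$ and some $v\in V$, $\xi\in B_{V^*}$.
\end{fact}

\subsection{Measures}
Let $P(X)$ be the space of Radon probability measures on the flow $X$, with the weak$^*$ topology. It is a flow under the affine action $(g\mu)(\phi)=\mu(\phi g)$. We regard $f\in\CC(X)$ as the function $\mu\mapsto\mu(f)$ on $P(X)$, so that
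$$f_\mu(g)=\mu(fg),\qquad d_f(\mu,\nu)=\sup_{g\in G}|\mu(fg)-\nu(fg)|.$$
The dominated convergence theorem gives the following.

\begin{fact}\label{dominated}
If $f\in\Tame(X)$, then $f$ is tame on $P(X)$. For each $\mu\in P(X)$ we have $f_\mu\in\Tame(G)$, and $fG$ is totally bounded in $L^1(\mu)$.
\end{fact}

\subsection{Roelcke precompact groups}
The group $G$ is \emph{Roelcke precompact} if for each identity neighborhood $U$ we have $G=UFU$ for some finite set $F$. For $\bar\phi,\bar\psi\in\CC(X)^n$ consider the pseudometric
$$\rho(\bar\phi,\bar\psi)=\inf_{t\in G}\max_{i<n}\|\phi_it-\psi_i\|.$$
The next lemma is a version of \cite[Theorem 2.4]{BT16}. It takes the place of saturation in our arguments.

\begin{lem}\label{compactness}
Let $G$ be Roelcke precompact, $X$ a flow and $f\in\CC(X)$.
\begin{enumerate}
\item For every $n\geq1$, the set $(fG)^n$ is totally bounded for $\rho$.
\item Given $\phi^k_i\in fG$ for $i,k<\omega$, there are $k_0<k_1<\cdots$ and $t_n\in G$ such that $(\phi_i^{k_n}t_n)_{n<\omega}$ converges in norm for every $i$.
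\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $\|fuet-fet\|=\|fu-f\|$. So it is enough to find, for each identity neighborhood $U$, a finite $E\subset G^n$ such that every element of $G^n$ has the form $(u_ie_it)_{i<n}$ with $u_i\in U$, $\bar e\in E$ and $t\in G$. For $n=1$ take $E=\{1\}$. To pass from $n$ to $n+1$, choose an identity neighborhood $U_1$ with $U_1^2\subset U$, and let $E\subset G^n$ work for $U_1$. Choose a symmetric identity neighborhood $W\subset U_1$ with $e_iWe_i^{-1}\subset U_1$ for all $\bar e\in E$, $i<n$, and a finite $F$ with $G=WFW$. Given $(g_i)_{i\leq n}$, write $g_i=u_ie_it$ for $i<n$, with $u_i\in U_1$, and $g_nt^{-1}=wcw'\in WFW$. With $t'=w't$ we get $g_n=wct'$ and $g_i=u_i(e_iw'^{-1}e_i^{-1})e_it'$. Thus $E\times F$ works for $U$.

(2) By (1) and a diagonal argument, choose $k_n$ so that the tuples $(\phi_i^{k_n})_{i\leq n}$ and $(\phi_i^{k_{n+1}})_{i\leq n}$ are at $\rho$-distance less than $2^{-n}$. Then choose $t_n$ recursively so that $\|\phi_i^{k_{n+1}}t_{n+1}-\phi_i^{k_n}t_n\|<2^{-n}$ for $i\leq n$.
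\end{proof}

\noindent\hrulefill

\section{$\WAP=\Asp$ and $\Null=\Tame$}\label{sec collapse}

In this section $G$ is Roelcke precompact. Call a family $(\phi_q)_{q\in\QQ}$ in $\CC(X)$ \emph{indiscernible} if any two tuples $(\phi_{q_1},\dots,\phi_{q_m})$ of the same length, with increasing indices, are at $\rho$-distance zero. As in \cite[Fact 2.5]{Iba16}, we begin by stretching a failure of the double limit criterion along the reals. It will matter later that this can be done within one orbit closure.

\begin{lem}\label{ladder}
Let $X$ be a flow and $f\in\CC(X)\setminus\WAP(X)$. There are reals $\alpha\neq\beta$, an indiscernible family $(\phi_q)_{q\in\QQ}$ in the norm closure of $fG$, a point $y\in X$ and points $y_r\in\overline{Gy}$, $r\in\RR$, such that
$$\phi_q(y_r)=\alpha\text{ if }q<r,\qquad\phi_q(y_r)=\beta\text{ if }q\geq r.$$
\end{lem}
\begin{proof}
Take $g_i\in G$, $x_j\in X$ with $\alpha=\lim_i\lim_jf(g_ix_j)$ different from $\beta=\lim_j\lim_if(g_ix_j)$. For each $k$ choose an infinite $A_k\subset\omega$ such that
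$$|f(g_ix_j)-\alpha|<2^{-k},\quad|f(g_jx_i)-\beta|<2^{-k}\qquad\text{for }i<j\text{ in }A_k.$$
By Lemma \ref{compactness}(1) and Ramsey's theorem we may assume that, for each $m\leq k$, the tuples $(fg_{i_1},\dots,fg_{i_m})$ with $i_1<\dots<i_m$ in $A_k$ form a set of $\rho$-diameter at most $2^{-k}$.

Write $\QQ$ as an increasing union of finite sets $Q_k$. Choose $j_k\in A_k$ and a strictly increasing map $\iota_k\colon Q_k\to A_k$ with $\iota_k(q)<j_k$ for $q<0$ and $\iota_k(q)>j_k$ for $q\geq0$. Let $\phi^k_q=fg_{\iota_k(q)}$ for $q\in Q_k$, and $\phi_q^k=f$ otherwise. Lemma \ref{compactness}(2) gives norm limits $\phi_q=\lim_n\phi_q^{k_n}t_n$, and these form an indiscernible family. Let $y$ be a cluster point of the sequence $t_n^{-1}x_{j_{k_n}}$. Then $\phi_q(y)=\alpha$ for $q<0$ and $\phi_q(y)=\beta$ for $q\geq0$.

Now fix $r\in\RR$. Given rationals $q_1<\dots<q_m$, choose $q'_1<\dots<q'_m$ such that $q'_l<0$ exactly when $q_l<r$. For each $\eta>0$ there is $t\in G$ with $\|\phi_{q_l}t-\phi_{q'_l}\|<\eta$ for all $l$. So $ty$ satisfies, up to $\eta$, the conditions imposed on $y_r$ by $q_1,\dots,q_m$. We obtain $y_r$ by compactness of $\overline{Gy}$.
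\end{proof}

Recall that the \emph{character} of $G$ is the least size of a neighborhood base at the identity.

\begin{prop}\label{not wap}
Let $X$ be a flow and $f\in\CC(X)\setminus\WAP(X)$. Then:
\begin{enumerate}
\item $f_y\notin\WAP(G)$ for some $y\in X$;
\item $f\notin\Asp(X)$;
\item if $G$ has character less than $2^{\aleph_0}$, then $f\notin\SUC(X)$.
\end{enumerate}
\end{prop}
\begin{proof}
We keep the notation of the lemma and let $\epsilon=|\alpha-\beta|$.

(1) For $i,j<\omega$, the iterated limits of $\phi_i(y_j)$ are $\alpha$ and $\beta$. By Fact \ref{grothendieck}, the norm closure of the orbit of $f|_{\overline{Gy}}$ is not relatively weakly compact, so neither is the orbit.

(2) Define $\pi\colon X\to\RR^\QQ$ by $\pi(x)=(\phi_q(x))_q$, and let $Y=\{\pi(y_r):r\in\RR\}$. The points $\pi(y_r)$ are distinct, and any two differ by $\epsilon$ in some coordinate. The set $Y$ has no isolated points, since $\pi(y_{r'})\to\pi(y_r)$ as $r'$ increases to $r$. By Zorn's lemma there is a minimal closed set $Z\subset X$ with $\pi(Z)=\overline{Y}$. Let $O\subset Z$ be non-empty and relatively open. By minimality, $\overline{Y}\setminus\pi(Z\setminus O)$ is a non-empty open subset of $\overline Y$, and it lies in $\pi(O)$. Hence $\pi(O)$ contains two points of $Y$. Since $|\phi_q(x)-\phi_q(x')|\leq d_f(x,x')$ for all $q,x,x'$, the $d_f$-diameter of $O$ is at least $\epsilon$.

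(3) Suppose $f\in\SUC(X)$ and let $\delta=\epsilon/7$. For each $r$ choose $U_r$, in a fixed base of size less than $2^{\aleph_0}$, such that $\|fu-f\|<\delta$ and $d_f(uy_r,y_r)<\delta$ for $u\in U_r$. There is an infinite set $J\subset\RR$ on which $U_r$ takes a constant value $U$. Then
$$|f(hy_r)-f(cy_r)|<2\delta\qquad\text{for }r\in J,\ c\in G,\ h\in UcU.$$
Using a strictly monotone sequence in $J$, find an infinite $S\subset\QQ$ with a point of $J$ strictly between any two of its elements. Choose $h_q\in G$ with $\|fh_q-\phi_q\|<\delta$. By Roelcke precompactness there are $q<q'$ in $S$ and $c\in G$ with $h_q,h_{q'}\in UcU$. For $r\in J$ with $q<r<q'$ we get $\epsilon=|\phi_q(y_r)-\phi_{q'}(y_r)|<6\delta$, which is absurd.
\end{proof}

\begin{theorem}\label{collapse}
Let $G$ be a Roelcke precompact group and $X$ any $G$-space. Then
$$\WAP(X)=\Asp(X)\subset\Null(X)=\Tame(X).$$
If $G$ has character less than $2^{\aleph_0}$, in particular if $G$ is Polish, then also $\WAP(X)=\SUC(X)$.
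\end{theorem}
\begin{proof}
We may assume that $X$ is a flow. By Fact \ref{basic} and Proposition \ref{not wap}, it remains to see that a non-null $f\in\CC(X)$ is not tame. There are $r<s$ and, for each $k$, an $(r,s)$-independent family $(\phi_i^k)_{i<k}$ in $fG$. Put $\phi_i^k=f$ for $i\geq k$, and let $\phi_i=\lim_n\phi_i^{k_n}t_n$ as in Lemma \ref{compactness}(2). Let $\delta=(s-r)/3$ and choose $\psi_i\in fG$ with $\|\psi_i-\phi_i\|<\delta$. Given $m$, for large $n$ the family $(\phi_i^{k_n}t_n)_{i<m}$ is $(r,s)$-independent and within $\delta$ of $(\psi_i)_{i<m}$. Therefore $(\psi_i)_{i<\omega}$ is $(r+\delta,s-\delta)$-independent.
\end{proof}

Together with Fact \ref{banach}, this gives the following.

\begin{cor}
Every representation of a Roelcke precompact group on an Asplund space has relatively weakly compact orbits.
\end{cor}

The bound on the character cannot be improved, even for $X=G$.

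\begin{example}
Let $G$ be the group of increasing bijections of $\RR$, with the topology of pointwise convergence on the \emph{discrete} set $\RR$. The stabilizers $G_A$ of finite sets form a base at the identity of size $2^{\aleph_0}$. The double coset $G_AgG_A$ is determined by the relative position of $A$ and $gA$, so $G$ is Roelcke precompact. Let $X\subset2^\RR$ be the flow of initial segments of $\RR$. By Dedekind completeness every point of $X$ has an open stabilizer, whence $\SUC(X)=\CC(X)$. Let $f(x)=1$ if $0\in x$ and $f(x)=0$ otherwise, and let $y=(-\infty,0)$. If $T_s$ denotes translation by $s$, then $f_y(T_{-i}T_j)=1$ exactly when $i<j$. Thus $f_y\in\SUC(G)\setminus\WAP(G)$.
\end{example}

\noindent\hrulefill

\section{$\Tame=$ external $\NIP$}\label{sec external}

Throughout this section $X$ is a flow and $f\in\Tame(X)$. The functions $f_x$ may fail to be in $\UC(G)$. We remedy this by replacing points with suitable measures.

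\subsection{Regularization}
For the moment $G$ is any topological group.

\begin{defin}
A measure $\mu\in P(X)$ is \emph{$f$-smooth} if it has neighborhoods in $P(X)$ of arbitrarily small $d_f$-diameter.
\end{defin}

If $\mu$ is $f$-smooth then $d_f(u\mu,\mu)\to0$ as $u\to1$, so $f_\mu\in\Tame_u(G)$ by Fact \ref{dominated}. Let $\Omega_\epsilon$ be the union of the open subsets of $P(X)$ of $d_f$-diameter at most $\epsilon$. The set of $f$-smooth measures is $\bigcap_n\Omega_{1/n}$.

For a non-empty finite set $\Phi\subset fG$ and $\psi\in\CC(X)$, put
$$\Delta_\Phi(\mu,\psi)=\min_{\phi\in\Phi}\mu(|\psi-\phi|).$$
This is a continuous function of $\mu\in P(X)$.

\begin{lem}\label{packing}
Let $D\subset P(X)$, let $N$ be an open set meeting $D$, and let $\epsilon>0$. There are an open set $N'\subset N$ meeting $D$ and a non-empty finite $\Phi\subset fG$ such that $\Delta_\Phi(\mu,\psi)\leq\epsilon$ for all $\mu\in N'\cap D$ and $\psi\in fG$.
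\end{lem}
\begin{proof}
Suppose not, and start with $N_0=N$, $\phi_0=f$. Given an open $N_n\subset N$ meeting $D$ and $\phi_0,\dots,\phi_n\in fG$, there are $\mu\in N_n\cap D$ and $\phi_{n+1}\in fG$ with $\mu(|\phi_{n+1}-\phi_i|)>\epsilon$ for all $i\leq n$. Let $N_{n+1}$ be an open neighborhood of $\mu$ on which these inequalities persist, with $\overline{N_{n+1}}\subset N_n$. By compactness there is $\nu\in\bigcap_nN_n$. The sequence $(\phi_n)$ is $\epsilon$-separated in $L^1(\nu)$, contradicting Fact \ref{dominated}.
\end{proof}

\begin{lem}\label{midpoint}
Let $C\subset P(X)$ be convex. Suppose that $\Delta_\Phi(\lambda,\psi)\leq\delta$ for all $\lambda\in C$, $\psi\in fG$, and that each $\phi\in\Phi$ has oscillation at most $\epsilon$ on $C$. Then $C$ has $d_f$-diameter at most $2\delta+\epsilon$.
\end{lem}
\begin{proof}
Let $\nu,\nu'\in C$ and $\psi\in fG$. Put $\lambda=(\nu+\nu')/2$ and take $\phi\in\Phi$ with $\lambda(|\psi-\phi|)\leq\delta$. Then $|\nu(\psi)-\nu'(\psi)|\leq2\lambda(|\psi-\phi|)+|\nu(\phi)-\nu'(\phi)|\leq2\delta+\epsilon$.
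\end{proof}

The first assertion below is closely related to the strong regularity of duals of Rosenthal spaces; see \cite{GGMS87}.

\begin{theorem}\label{regularization}
Let $G$ be any topological group, $X$ a flow and $f\in\Tame(X)$. The $f$-smooth measures form a dense $G_\delta$ subset of $P(X)$. Consequently, $\Tame_u(G)$ is dense in $\Tame(G)$ for the topology of pointwise convergence.
\end{theorem}
\begin{proof}
Given $\epsilon>0$ and a non-empty open $N\subset P(X)$, take $N'$ and $\Phi$ from Lemma \ref{packing} with $D=P(X)$. Let $C\subset N'$ be a non-empty convex open set on which each $\phi\in\Phi$ has oscillation at most $\epsilon$. By Lemma \ref{midpoint}, $C\subset\Omega_{3\epsilon}$. So all the sets $\Omega_{1/n}$ are dense, and Baire's theorem applies.

Any function in $\Tame(G)$ has the form $f_x$ for such $X$ and $f$. It is the pointwise limit of $f_\mu$ as $\mu$ tends to the Dirac measure $\delta_x$ through $f$-smooth measures.
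\end{proof}

\subsection{Smooth extensions}
Pointwise density is too weak for our purposes, since pointwise limits do not preserve weak almost periodicity. We need one smooth measure whose translates approximate a given measure, and here we assume that $G$ is Roelcke precompact.

Fix $\mu_0\in P(X)$ and consider its \emph{prolongation}
$$D=\bigcap\{\overline{GB}:B\text{ is a neighborhood of }\mu_0\}.$$
This is a compact set containing $\mu_0$. By compactness, a closed subset of $P(X)$ that misses $D$ must miss $GB$ for some neighborhood $B$ of $\mu_0$.

\begin{lem}\label{return}
Let $N$ be an open set meeting $D$ and let $B$ be a neighborhood of $\mu_0$. Then $N\cap tB$ meets $D$ for some $t\in G$.
\end{lem}
\begin{proof}
Let $\mu\in N\cap D$. Choose a symmetric identity neighborhood $U$ and neighborhoods $N_1$ of $\mu$ and $B_1$ of $\mu_0$ such that $\overline{UN_1}\subset N$ and $\overline{UB_1}\subset B$. Write $G=UFU$ with $F$ finite. It suffices to show that the closed set $K=\overline{UN_1}\cap F\,\overline{UB_1}$ meets $D$.

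Let $B_2\subset B_1$ be a neighborhood of $\mu_0$. Since $\mu\in D$, there are $\nu\in B_2$ and $g=ucu'\in UFU$ with $g\nu\in N_1$. Then $cu'\nu=u^{-1}g\nu$ lies in $K\cap GB_2$. As $B_2$ was arbitrary, $K$ meets $D$.
\end{proof}

\begin{prop}\label{smooth extension}
The set $D$ contains an $f$-smooth measure.
\end{prop}
\begin{proof}
By Baire's theorem in $D$, it is enough to show that, for every $\epsilon>0$, each open set $N$ meeting $D$ also meets $D\cap\Omega_{9\epsilon}$. Take $N'$ and $\Phi$ from Lemma \ref{packing}, and let $\mu\in N'\cap D$. Choose an identity neighborhood $U$ and a convex open neighborhood $N_1$ of $\mu$ such that:
\begin{itemize}
\item $\overline{UN_1}\subset N'$;
\item $\|\phi u-\phi\|\leq\epsilon$ for all $u\in U$ and $\phi\in\Phi\cup\{f\}$;
\item each $\phi\in\Phi$ has oscillation at most $\epsilon$ on $N_1$.
\end{itemize}
Write $G=UFU$ with $F$ finite. The closed set
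$$K=\{\lambda\in\overline{UN_1}:\Delta_\Phi(\lambda,fc)\geq2\epsilon\text{ for some }c\in F\}$$
misses $D$, by the choice of $N'$ and $\Phi$. Hence $K\cap GB=\emptyset$ for some convex open neighborhood $B$ of~$\mu_0$.

We claim that $\Delta_\Phi(\lambda,fg)\leq4\epsilon$ for all $\lambda\in N_1\cap GB$ and $g\in G$. Write $g=ucu'\in UFU$. The measure $u'\lambda$ is in $UN_1\cap GB$, so it is not in $K$. Thus for some $\phi\in\Phi$ we have
$$\lambda(|fcu'-\phi u'|)=(u'\lambda)(|fc-\phi|)<2\epsilon.$$
Since $\|fg-fcu'\|=\|fu-f\|\leq\epsilon$ and $\|\phi u'-\phi\|\leq\epsilon$, the claim follows.

By Lemma \ref{return} there is $t\in G$ such that $C=N_1\cap tB$ meets $D$. The set $C\subset N$ is open and convex. By the claim and Lemma \ref{midpoint}, its $d_f$-diameter is at most $9\epsilon$.
\end{proof}

\begin{theorem}\label{external}
Let $G$ be a Roelcke precompact group. A function $h\colon G\to\RR$ is tame if and only if there is $h'\in\Tame_u(G)$ such that $h$ is in the pointwise closure of the set of right translates $g\mapsto h'(gt)$, $t\in G$.
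\end{theorem}
\begin{proof}
If $h'=f_x$ with $f$ tame, then the members of that closure have the form $f_y$, so they are tame.

Conversely, let $h=f_x$ with $f$ tame on a flow $X$. Take $\mu_0=\delta_x$, let $\mu\in D$ be $f$-smooth, and put $h'=f_\mu\in\Tame_u(G)$. Fix a finite $A\subset G$ and $\epsilon>0$. The set
$$B=\{\nu\in P(X):|f_\nu(g)-h(g)|<\epsilon\text{ for all }g\in A\}$$
is a neighborhood of $\mu_0$. Since $\mu$ is $f$-smooth and lies in $\overline{GB}$, there are $\nu\in P(X)$ and $t\in G$ with $d_f(\mu,\nu)\leq\epsilon$ and $t\nu\in B$. For $g\in A$ we obtain
$$|h'(gt)-h(g)|\leq|f_\mu(gt)-f_\nu(gt)|+|f_{t\nu}(g)-h(g)|<2\epsilon.\qedhere$$
\end{proof}

We translate the theorem into the language of \cite{Iba16}. There, formulas are real-valued and may have countably many variables, and $[a]$ denotes the closed orbit of a tuple $a$.

\begin{cor}
Let $M$ be an $\aleph_0$-categorical metric structure and $G=\Aut(M)$. The tame functions on $G$ are exactly the functions
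$$g\mapsto\varphi(g^{-1}a,b),$$
where $a\in M^\omega$, the formula $\varphi(x,y)$ is $\NIP$ on $[a]\times[a]$, and $b$ realizes $\tp(a)$ in an elementary extension of $M$.
\end{cor}
\begin{proof}
By \cite[Propositions 1.8 and 3.5]{Iba16}, $\Tame_u(G)$ consists of the functions $h'(g)=\varphi(a,ga)$ with $\varphi$ and $a$ as stated. We have $h'(gt)=\varphi(g^{-1}a,ta)$. The closure of $\{\tp(ta/M):t\in G\}$ in the compact space of types over $M$ is the set of all extensions of $\tp(a)$; see the proof of \cite[Proposition 3.5]{Iba16}. Now apply Theorem \ref{external}.
\end{proof}

\noindent\hrulefill

\section{$\WAP=\Tame$}

\subsection{The criterion}
We can now decide when the remaining inclusion of Theorem \ref{collapse} is an equality.

\begin{theorem}\label{criterion}
For a Roelcke precompact group $G$, the following are equivalent.
\begin{enumerate}
\item $\WAP(G)=\Tame_u(G)$.
\item $\WAP(G)=\Tame(G)$.
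\item $\WAP(X)=\Asp(X)=\Null(X)=\Tame(X)$ for every $G$-space $X$.
\item Every representation of $G$ on a Rosenthal space has relatively weakly compact orbits.
\end{enumerate}
If $G$ has character less than $2^{\aleph_0}$, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{4}
\item $\Tame(G)\subset\UC(G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Let $h$ be tame and take $h'$ from Theorem \ref{external}. By (1), $h'=f_x$ for a weakly almost periodic function $f$ on a flow. Then $h=f_y$ for some $y$, so $h\in\WAP(G)$.

$(2)\Rightarrow(3)$. If $f$ is tame on a flow, then every $f_y$ is in $\Tame(G)=\WAP(G)$. By Proposition \ref{not wap}(1), $f$ is weakly almost periodic. Theorem \ref{collapse} gives the other equalities.

The implications $(3)\Rightarrow(4)\Rightarrow(2)$ follow from Fact \ref{banach}. Since $\WAP(G)\subset\UC(G)$, condition (2) implies (1) and (5). Finally, (5) says that every tame function on a flow is strongly uniformly continuous. Under the assumption on the character, this gives (3) by Theorem \ref{collapse}.
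\end{proof}

For a Roelcke precompact Polish group there are therefore just two possibilities. Either the five algebras coincide on every $G$-space, or
$$\WAP(G)=\Asp(G)=\SUC(G)\subsetneq\Tame_u(G)\subsetneq\Null(G)=\Tame(G).$$
If $G=\Aut(M)$ with $M$ $\aleph_0$-categorical, then by \cite[\S 4]{Iba16} the first case occurs exactly when every formula that is $\NIP$ on a product $[a]\times[b]$ is stable on it.

\subsection{Structures without $\SOP_n$}
Let $M$ be a classical $\aleph_0$-categorical structure, so that its definable relations are the $\Aut(M)$-invariant ones. For $n\geq3$, it has $\SOP_n$ \cite{She96} if some definable binary relation $R$ on finite tuples has an infinite chain (a sequence with $a_i\mathrel{R}a_j$ for all $i<j$) but no cycle $a_0\mathrel{R}a_1\mathrel{R}\cdots\mathrel{R}a_n=a_0$.

Shelah's theorem on unstable $\NIP$ formulas does not directly give condition (1) above, which concerns real-valued formulas in infinitely many variables. In \cite[Theorem 4.6]{Iba16} these are reduced to classical formulas under an additional hypothesis on extensions of types. The following argument needs no such hypothesis.

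\begin{theorem}\label{nsop}
Let $M$ be a classical $\aleph_0$-categorical structure that fails $\SOP_n$ for some $n\geq3$, and let $G=\Aut(M)$. Then $\WAP(X)=\Tame(X)$ for every $G$-space $X$.
\end{theorem}
\begin{proof}
Suppose that $f$ is tame but not weakly almost periodic on a flow $X$. Take $\alpha$, $\beta$ and $(\phi_q)$ from Lemma \ref{ladder}. A \emph{word} is a finite sequence of reals, and a \emph{subword} is a subsequence. Words of equal length are compared in the supremum metric. By indiscernibility, the compact set
$$L_m=\{(\phi_{q_1}(x),\dots,\phi_{q_m}(x)):x\in X\}$$
is the same for all $q_1<\dots<q_m$. The set $L=\bigcup_{m\geq0}L_m$ is closed under subwords, and it contains $\alpha^k\beta^k$ for every $k$. Let
$$L'=\{v:\alpha^k\beta^kv\in L\text{ for all }k\}\subset L.$$
This set contains the empty word. By Zorn's lemma, choose $I\subset L'$ maximal among the non-empty sets that are closed under subwords and upward directed for the subword order.

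\emph{Claim. If $s\in\RR$ and $sv\in L'$ for all $v\in I$, then $s=\beta$.} The set $I\cup sI\subset L'$ is directed and closed under subwords, so $sI\subset I$. As $\beta L'\subset L'$, we also have $\beta I\subset I$. Hence $I$ contains $(\beta s)^k$ for every $k$, and so $L$ contains all words in the letters $\beta$ and $s$. If $s\neq\beta$, close enough approximations of $\phi_0,\phi_1,\dots$ in $fG$ form an infinite independent family. This contradicts tameness and proves the claim.

Fix a pair $\theta=(k,v)$ with $k\geq1$ and $v\in I$. Choose a finite tuple $e$ from $M$ such that $\|fu-f\|\leq1/k$ whenever $ue=e$. Choose $h_q\in G$ with $\|fh_q-\phi_q\|\leq1/k$, and put $e_q=h_q^{-1}e$. For each $b\in Ge$ pick $g_b\in G$ with $g_bb=e$. For $\bar b\in(Ge)^m$ let $\psi_{\bar b}(x)$ be the word $(f(g_{b_1}x),\dots,f(g_{b_m}x))$.

Call $\bar b$ \emph{good} if $\bar b=t^{-1}(e_{q_1},\dots,e_{q_m})$ for some $t\in G$ and $q_1<\dots<q_m$. In that case $g_{b_l}(h_{q_l}t)^{-1}$ fixes $e$, so $\|fg_{b_l}-\phi_{q_l}t\|\leq2/k$ for each $l$. Hence, for good $\bar b$, the set $\psi_{\bar b}(X)$ is at Hausdorff distance at most $2/k$ from $L_m$.

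On $(Ge)^k\times(Ge)^k\times(Ge)^{|v|}$ define
$$(c,a,d)\mathrel{R}(c',a',d')\iff c=c',\ d=d'\text{ and }caa'd\text{ is good}.$$
This relation is invariant, hence definable. It has an infinite chain made of tuples of the $e_q$: index $c$ by negative rationals, $d$ by rationals above $1$, and the middle terms by successive blocks in $(0,1)$. So $R$ has a cycle of length $n$. That is, there are $c$, $d$ and $a^0,\dots,a^n=a^0$ such that $ca^ia^{i+1}d$ is good for each $i<n$. Since $\alpha^{2k}\beta^kv\in L$, there is $x\in X$ such that $\psi_{ca^0a^1d}(x)$ is within $2/k$ of this word. Put $w^i_\theta=\psi_{a^i}(x)$. Then $w^0_\theta=w^n_\theta$ is within $2/k$ of $\alpha^k$, the word $w^1_\theta$ is within $2/k$ of $\beta^k$, and
$$\alpha^k\,w^i_\theta\,w^{i+1}_\theta\,v\ \text{ is within $4/k$ of a word of $L$, for each }i<n.$$

The pairs $\theta$ form a directed set, and all entries of the $w^i_\theta$ are bounded by $\|f\|$. Along a subnet, each $w^i_\theta$ converges coordinatewise to some $w^i\in\RR^\omega$. We have $w^n=\alpha^\omega$ and $w^1=\beta^\omega$. Since $L$ is closed under subwords and each $L_m$ is closed,
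$$\alpha^l\,(w^i|_l)\,(w^{i+1}|_l)\,v\in L\qquad\text{for all }l<\omega,\ v\in I,\ i<n.$$
If $w^i=\beta^\omega$, it follows that every entry of $w^{i+1}$ satisfies the hypothesis of the claim, so $w^{i+1}=\beta^\omega$. By induction $w^n=\beta^\omega$, a contradiction.
\end{proof}

The strict order property implies $\SOP_n$ for every $n$. We have not been able to settle the following.

\begin{question}
Does Theorem \ref{nsop} hold for every classical $\aleph_0$-categorical structure without the strict order property?
\end{question}

\noindent\hrulefill

\section{Representations and examples}

\subsection{Rosenthal representability}
A group is \emph{Rosenthal representable} if it embeds, as a topological group, in $\Iso(V)$ for some Rosenthal space $V$. Let $\tau$ be the coarsest topology on $G$ making all functions of $\Tame_u(G)$ continuous. It is invariant under left and right translations, because $\Tame_u(G)$ is.

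\begin{lem}\label{recurrence}
If $O$ is a non-empty open subset of a tame flow $Y$, then $\{g\in G:O\cap g^{-1}O\neq\emptyset\}$ is a $\tau$-neighborhood of the identity.
\end{lem}
\begin{proof}
Take a continuous $\psi\colon Y\to[0,1]$ that vanishes outside $O$ and attains the value $1$. By Theorem \ref{regularization} there is a $\psi$-smooth measure $\mu$ with $\mu(\psi)>1/2$. Then $\{g:\psi_\mu(g)>1/2\}$ is a $\tau$-neighborhood of $1$. For $g$ in this set we have $\mu(\psi+\psi g)>1$, so $\psi$ and $\psi g$ are both positive at some point.
\end{proof}

\begin{prop}\label{weak strong}
Let $G$ be Roelcke precompact and let $f$ be a tame function on a flow $X$. Then $g\mapsto fg$ is continuous from $\tau$ to the norm topology.
\end{prop}
\begin{proof}
We may assume that $X$ is tame, and it suffices to check continuity at $1$. Let
$$R=\bigcap_T\overline{\{(x,gx):x\in X,\ g\in T\}},$$
where $T$ ranges over the $\tau$-neighborhoods of $1$. These are permuted by conjugation, so $R$ is a subflow of $X\times X$, and therefore tame. If continuity fails, compactness gives $(x,y)\in R$ with $f(x)\neq f(y)$. Replacing $f$ by $-f$ if necessary, choose $f(x)<r<s<f(y)$. Put $A_0=\{f<r\}$ and $A_1=\{f>s\}$.

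For each $n$ we construct elements $g_\sigma$, $\sigma\in\{0,1\}^n$, such that the sets
$$O_i=\bigcap_\sigma g_\sigma^{-1}A_{\sigma(i)}\quad(i<n),\qquad W=R\cap(B_0\times B_1),\ \text{ where }B_j=\bigcap_\sigma g_\sigma^{-1}A_j,$$
are non-empty. For $n=0$ take $g_\emptyset=1$. Suppose this is done for $n$. By Lemma \ref{recurrence}, applied in $X$ and in $R$, there is a $\tau$-neighborhood $T$ of $1$ such that all the sets $O_i\cap g^{-1}O_i$ and $W\cap g^{-1}W$ are non-empty for $g\in T$. The open set $B_0\times B_1$ meets $R$, so there is $g\in T$ with $B_0\cap g^{-1}B_1\neq\emptyset$. Put $g_{\sigma0}=g_\sigma$ and $g_{\sigma1}=g_\sigma g$. The sets at stage $n+1$ are $O_i\cap g^{-1}O_i$ for $i<n$, then $B_0\cap g^{-1}B_1$, and $W\cap g^{-1}W$. All are non-empty.

Now take $n=2^m$ and identify the indices $i<n$ with the functions $i\colon m\to\{0,1\}$. For $l<m$ define $\sigma_l(i)=i(l)$. A point $z\in O_i$ satisfies $g_{\sigma_l}z\in A_{i(l)}$ for every $l$, so $(fg_{\sigma_l})_{l<m}$ is $(r,s)$-independent. Thus $f$ is not null, contradicting Theorem \ref{collapse}.
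\end{proof}

\begin{theorem}\label{representable}
For a Roelcke precompact group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is Rosenthal representable.
\item $\Tame_u(G)$ determines the topology of $G$.
\item $\Tame(G)$ determines the topology of $G$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Suppose $G\subset\Iso(V)$ with $V$ Rosenthal. By Fact \ref{banach} and Proposition \ref{weak strong}, the maps $g\mapsto g^{-1}v$, $v\in V$, are $\tau$-continuous. These maps determine the topology of $G$.

$(2)\Rightarrow(3)$ is clear. For $(3)\Rightarrow(1)$, write each tame function as a coefficient of a Rosenthal representation, by Fact \ref{banach}, and take the $\ell_2$-sum of these representations. An $\ell_2$-sum of Rosenthal spaces is Rosenthal (see \cite{GM13}), and by (3) the resulting representation is an embedding.
\end{proof}

\begin{rem}
For general Polish groups, (1) does not imply (3). Indeed, (3) fails for $c_0$ \cite[Ch.~14 and \S 16.2]{Meg26}. On the other hand, let $V$ be the Asplund space of continuous complex functions on the one-point compactification of $\omega\times\omega$. Letting $v\in c_0$ act as multiplication by $(\exp(i2^{-n}v_m))_{m,n}$ embeds $c_0$ in $\Iso(V)$.
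\end{rem}

\subsection{Some particular groups}
The symmetric group $S(\mathbb{N})$, the unitary group $\mathcal{U}(\ell^2)$ and the group $\Aut(\mu)$ of measure preserving transformations of the interval satisfy $\WAP(G)=\UC(G)$ \cite{BT16}. The group $\Homeo(2^\omega)$ satisfies $\WAP(G)=\Tame_u(G)$ \cite[Corollary 4.12]{Iba16}. Simple theories fail $\SOP_3$ \cite{She96}, and Fra\"iss\'e limits with free amalgamation in a finite relational language fail $\SOP_4$ \cite{Con17}. Theorems \ref{collapse}, \ref{criterion} and \ref{nsop} therefore give the following.

\begin{cor}
Let $G$ be one of $S(\mathbb{N})$, $\mathcal{U}(\ell^2)$, $\Aut(\mu)$, $\Homeo(2^\omega)$, the automorphism group of a simple classical $\aleph_0$-categorical structure, or the automorphism group of a free amalgamation Fra\"iss\'e limit in a finite relational language. Then
$$\WAP(X)=\Asp(X)=\SUC(X)=\Null(X)=\Tame(X)$$
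for every $G$-space $X$, and every representation of $G$ on a Banach space not containing $\ell_1$ has relatively weakly compact orbits.
\end{cor}

In the free amalgamation case, tame flows were known to have fixed points \cite{Cod25}.

The group $\Aut(\QQ,<)$ and the group $H_+[0,1]$ of increasing homeomorphisms of the interval fall on the other side of the dichotomy. They satisfy $\WAP(G)\subsetneq\Tame_u(G)=\UC(G)$; see \cite[Corollary 4.8 and Theorem 4.15]{Iba16}, the second result being due to Glasner and Megrelishvili. By Theorem \ref{external}, a function on either group is tame exactly when it is a pointwise limit of right translates of one Roelcke uniformly continuous function.

We end with the Urysohn sphere.

\begin{cor}
Every tame function on $\Iso(\mathbb{U}_1)$ is constant. Hence this group acts trivially on each of its tame flows, and all its representations on Rosenthal spaces are trivial.
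\end{cor}
\begin{proof}
By \cite[Theorem 4.13]{Iba16}, every function in $\Tame_u(\Iso(\mathbb{U}_1))$ is constant. Pointwise limits of constants are constant, so Theorem \ref{regularization} gives the first assertion. It follows that $f(gx)=f(x)$ for every tame function $f$ on a flow. This gives the second assertion and, by Fact \ref{banach}, the third.
\end{proof}

\noindent\hrulefill

\end{document}
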